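# Exact Profiles and Phase Transitions in a Driven Sandpile Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the steady-state profile of the driven sandpile slope model of Dhar, Pandit and Ramaswamy whenever the steps of its current-slope relation are at least two units wide. For the threshold slope they used, this means $0<\alpha<1/8$. We prove that each height stays within $O(1)$ of an explicit polygon, with exponential tails, uniformly in the size $N$. This gives the mean slope up to $O(1/N)$ and locates all its continuous and first-order transitions in this range. Continuous transitions occur at every multiple of $1/2$ in the input current. The first has exponents $\beta=\nu=1$, in place of the numerical estimates $0.5$ and $4$. The variance of the total mass is of order $N$ below this transition and of order $N^2$ everywhere above it. Bounds are given for larger $\alpha$.

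---

Few systems with threshold dynamics have steady states that can be described exactly at finite drive. Sandpile automata [1] are best understood when each avalanche ends before more sand is added. At a finite input current the avalanches overlap [2,3], and new steady states appear. Dhar, Pandit and Ramaswamy (DPR) [4] introduced a one-dimensional slope model that shows this in a simple setting. Its control parameters are the input current $j_{\rm in}$ and a coefficient $\alpha$ in the current-slope relation. Their simulations showed a continuous transition at $j_{\rm in}\simeq0.5$, with exponents $\beta\simeq0.5$ and $\nu\simeq4$, and they argued that infinitely many more follow. They also reported first-order lines at small $\alpha$, ending at critical points near $j_{\rm in}=1$.

Other studies suggest what the profile should be. Becker, de Vries and Eckhardt [5] found plateaus in the slope of a related pile with real-valued heights. They located them heuristically, by matching the local flux to the capacity of travelling waves. The closed, noiseless pile with a single threshold was solved on a ring by Dall'Asta [6], using ideas of Bitar and Goles [7]. It has a plateau at activity $1/2$, a result recently extended to general graphs [8]. These exact results concern periodic orbits and do not control an open pile that is continually perturbed. We know of no proof of the limiting profile, the exponents or the size of the fluctuations for the DPR model.

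In this Letter we supply such proofs. The profile agrees with the flux-matching picture of Ref. [5], and the noise moves each height away from it by only $O(1)$. Our method combines an ordering property, like Middleton's no-passing rule [9], with backward paths like those in the max-plus solution of deterministic growth models [10].

The model has integer heights $h_i\ge0$ on the sites $1\le i\le L=N-1$, with $h_N=0$ and slopes $\sigma_i=h_i-h_{i+1}$. In each time step $f(\sigma_i)$ grains move from $i$ to $i+1$, simultaneously for all $i\le L$. In the same step, with probability $p$, a *kick* of $m$ grains lands on a site chosen uniformly from $1,\dots,N$. Sand at $N$ is removed. We write $j=j_{\rm in}=pm$. In the DPR rule, $f(\sigma)$ vanishes for $\sigma\le\sigma_c$, where $\sigma_c\ge1$ is an integer. Otherwise it is the integer nearest to $\alpha\sigma$, with ties rounded up. Thus
$$
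f(\sigma)=\#\{k\ge1:a_k\le\sigma\},\qquad a_k=\max\{\sigma_c+1,\lceil (k-\tfrac12)/\alpha\rceil\}. \tag{1}
$$
We allow any integer thresholds $a_k$, and call the rule *regular* if
$$
a_1\ge1,\qquad a_{k+1}\ge a_k+2 .\tag{2}
$$
The DPR rule is regular for $0<\alpha<3/(2\sigma_c+4)$. For $\sigma_c=10$ the upper limit is $1/8$, the value at which the continuous line $j=1/2$ of Ref. [4] ends.

The order parameter is $\sigma_{\rm av}=\langle h_1\rangle/L$. We also study the total mass $M_L=\sum_i h_i$. The mean steady current out of site $i$ is $\mu_i=ji/N$. Define
$$
s_{2k-2}=a_k-1,\qquad s_{2k-1}=a_k,\qquad H_i=\sum_{l=i}^{L}s_{\lfloor2\mu_l\rfloor}. \tag{3}
$$
Throughout, $p\in[p_0,1-p_0]$ for a fixed $p_0>0$, and $N$ is sufficiently large. The positive constants $C,c$ may change from line to line, but depend only on $f$, $m$ and $p_0$. For every regular rule we prove the following two statements.

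**(I)** *From any initial state, the time-averaged distribution converges to a steady state. In every steady state, for all $i$ and all $r>0$,*
$$
\Pr(|h_i-H_i|\ge r)\le Ce^{-cr}. \tag{4}
$$
*In particular,*
$$
\sigma_{\rm av}=S(j)+O(1/N),\qquad S(j)=\frac1j\int_0^j s_{\lfloor 2y\rfloor}\,dy. \tag{5}
$$

**(II)** *In every steady state with $j<1/2$,*
$$
\Big|\sqrt{{\rm Var}\,M_L}-\sqrt{N(mj/2-j^2/3)}\Big|\le \frac{C}{1/2-j}. \tag{6}
$$
*For each $\lambda\ge0$ there is $c_\lambda>0$ such that, for large $N$ and all $j\ge1/2-\lambda/N$,*
$$
c_\lambda N^2\le{\rm Var}\,M_L\le CN^2,\qquad \sigma_{\rm av}\ge s_0+c_\lambda/N. \tag{7}
$$

We begin with the evolution equation for the cumulative mass $M_i=h_1+\dots+h_i$. With $M_0=0$ and $M_N=M_L$, it reads
$$
M_i^{t+1}=M_i^t-f(2M_i^t-M_{i-1}^t-M_{i+1}^t)+\xi_i^t. \tag{8}
$$
Here $\xi_i^t=m$ if a kick lands in $[1,i]$ during step $t$, and $\xi_i^t=0$ otherwise, so $\langle\xi_i^t\rangle=\mu_i$. Put
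$$\bar M_i=H_1+\dots+H_i,\qquad D^t=\max_i|M_i^t-\bar M_i|.$$
The proof of (I) has four steps. We bound $M$ by sums of the noise along paths, estimate these sums, deduce $D=O(N)$, and then pass to single heights.

The first step compares $M$ with static profiles. Let $n_1,\dots,n_L$ be nonnegative integers with increments $0$ or $1$, and call $i\ge2$ a *junction* if $n_i=n_{i-1}+1$. An upper barrier $U$ and a lower barrier $V$ are sequences in $\frac12\mathbb Z$, indexed by $0,\dots,N$. Their increments $u_i=U_i-U_{i-1}$ and $v_i=V_i-V_{i-1}$ must satisfy, for $1\le i\le L$,
$$
\begin{aligned}
u_i-u_{i+1}&=s_{n_i}+\tfrac12\mathbf 1\{i\text{ a junction}\},& u_{i+1}\in\mathbb Z&\iff n_i\text{ odd},\\
v_i-v_{i+1}&=s_{n_i}-\tfrac12\mathbf 1\{i\text{ a junction}\},& v_{i+1}\in\mathbb Z&\iff n_i\text{ even}.
\end{aligned}\tag{9}
$$
The half units at the junctions make the parity conditions consistent. We may add a constant in $\frac12\mathbb Z$, or an integer multiple of $i$, to either barrier. We claim that, for every configuration,
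$$
\begin{aligned}
M_i-f(\sigma_i)-U_i&\le\max_{|l-i|\le1}(M_l-U_l)-(n_i+1)/2,\\
M_i-f(\sigma_i)-V_i&\ge\min_{|l-i|\le1}(M_l-V_l)-n_i/2 .
\end{aligned}\tag{10}
$$

To prove this, let $n_i\in\{2k-2,2k-1\}$. By Eq. (2), for integers $b\ge0$,
$$f(a_k-2b)\ge k-b,\qquad f(a_k-1+2b)\le k-1+b.$$
For the first inequality in (10), let $d_l\ge0$ be the amount by which $M_l-U_l$ falls short of the maximum. Then $\sigma_i\ge s_{n_i}-2d_i+d_{i+1}$. Moreover $\sigma_i$ is an integer, and $d_{i+1}-d_i$ is an integer exactly when $n_i$ is odd. There are two cases.

- If $d_i$ is an integer, these facts give $\sigma_i\ge a_k-2d_i$, so $f(\sigma_i)+d_i\ge k$.
- Otherwise they give $\sigma_i\ge a_k-2d_i\pm1$, so $f(\sigma_i)+d_i\ge k\pm\frac12$, with the upper sign for odd $n_i$.

In both cases $f(\sigma_i)+d_i\ge(n_i+1)/2$, as required.

For the second inequality, let $d_l\ge0$ be the excess of $M_l-V_l$ over the minimum, so that $\sigma_i\le s_{n_i}+2d_i-d_{i+1}$. The parity condition now gives $\sigma_i\le a_k-1+2d_i$ for integer $d_i$. For noninteger $d_i$ it gives $\sigma_i\le a_k-1+2d_i\pm1$, with the same sign convention. Hence $f(\sigma_i)-d_i\le n_i/2$, and (10) follows.

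We iterate (10) backwards in time. Given $x_0$, let $x_{t+1}$ maximize $M_l^{-t-1}-U_l$ over $|l-x_t|\le1$. This defines the *upper path*. The *lower path* $y_t$ minimizes $M_l^{-t-1}-V_l$ in the same way. A path that reaches $0$ stays there. Since $M_N=M_L$, the upper path can be chosen to avoid $N$ if $u_N\ge0$, and the lower path if $v_N\le0$. Write $P_t=M_{x_t}^{-t}-U_{x_t}$ and $Q_t=M_{y_t}^{-t}-V_{y_t}$. Until its path reaches $0$, each obeys
$$
P_{t+1}\ge P_t+\frac{n_{x_t}+1}{2}-\xi_{x_t}^{-t-1},\qquad
Q_{t+1}\le Q_t+\frac{n_{y_t}}2-\xi_{y_t}^{-t-1},\tag{11}
$$
and afterwards it is constant.

The second step bounds the noise along all paths at once. For fixed $K\ge0$, set $n_i^\pm=\max\{0,\lfloor2(\mu_i\pm K/N)\rfloor\}$ and
$$
X_i^{+}(t)=\xi_i^t-\frac{n_i^++1}2+\frac KN,\qquad
X_i^{-}(t)=\frac{n_i^-}2-\xi_i^t+\frac KN .
$$
We use $X^+$ on $[1,L]$ and $X^-$ on $[i_0,L]$, where $i_0=\max\{1,\lceil K/j\rceil\}$. On these intervals $\langle X_i^\pm\rangle\le0$ and $X_i^\pm\le m$. A *stretch* is a set of $N^2$ consecutive time steps. Let $W\ge0$ be the largest value of $\sum_tX^\pm_{x_t}(t)$ over both signs, all subintervals of a given stretch, and all paths with $|x_{t+1}-x_t|\le1$. We show that
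$$
\langle e^{c_1W/N}\rangle\le C_1,\qquad c_1=1/(4m), \tag{12}
$$
with $C_1$ independent of $K$.

For $l>i$, the difference $X_l^+-X_i^+$ is the sand landing in $(i,l]$ minus half the number of junctions in $(i,l]$. After reversing the order of the sites, $X^-$ has the same structure. It therefore suffices to treat $X=X^+$.

Let $\ell=\lfloor N/(100m)\rfloor$, so that junctions are at least $49\ell$ apart. Call $w$ an *anchor* if $w+1$ is a junction. The last site is also an anchor, unless it lies within $8\ell$ of another one. If $x$ is at distance at least $\ell$ from all anchors, then
$$
\langle X_x\rangle\le-j\ell/N. \tag{13}
$$
This follows by comparing $x$ with the next anchor on its right. If there is none, comparison with the anchor on its left gives $\langle X_x\rangle\le8j\ell/N-\frac12$, which is stronger.

Put $\Lambda=j\ell^2/(10N)$, which is of order $N$. Divide the stretch into *epochs*. An epoch ends as soon as, for some $i$, the sum of $X_i-\langle X_i\rangle$ since its beginning reaches $\Lambda$ in absolute value. On any subinterval of an epoch, all such centered sums are at most $2(\Lambda+m)\le3\Lambda$.

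The Dvoretzky–Kiefer–Wolfowitz inequality [11] states that the empirical distribution function of $t$ independent, identically distributed samples has maximal error above $y$ with probability at most $2e^{-2ty^2}$. Apply it to the landing site, counting "no kick" as site $N$. It shows that the largest absolute centered sum after $t$ steps has mean at most $2m\sqrt t$. By Doob's inequality, an epoch ends within $t$ steps with probability at most $2m\sqrt t/\Lambda$. Each epoch therefore lasts at least $cN^2$ steps with probability at least $\frac12$, independently of the others. The number $R$ of epochs in the stretch is dominated by a sum of a fixed number of geometric variables of parameter $\frac12$. Hence $\langle e^{R/2}\rangle\le C$.

Now cut the part of a path that lies in one epoch into blocks of $\ell$ steps. The remainder contributes at most $m\ell$. Call a block *far* if it starts more than $2\ell$ from every anchor. Such a block crosses no junction, so $X_{x_t}\le X_x$, where $x$ is its rightmost site. By (13), it contributes at most $3\Lambda-10\Lambda=-7\Lambda$.

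A maximal run of the other blocks stays within $3\ell$ of a single anchor $w$. Before its first visit to a site $\le w$ it contributes at most $3\Lambda$, again by comparison with the rightmost site. From then on we use
$$X_{x_t}\le X_w+(X_{x_t}-X_w)\mathbf 1\{x_t>w\}.$$
The terms $X_w$ sum to at most $3\Lambda$. An excursion of $b$ steps to the right of $w$ adds at most
$$g=mZ-b/2,$$
where $Z$ counts the kicks landing in $(w,w+\min\{b,3\ell\}]$ during those steps. Successive runs are separated by far blocks. So, apart from excursions, an epoch contributes at most $6\Lambda+m\ell\le N$. Thus
$$W\le NR+\Gamma,$$
where $\Gamma$ is the largest sum of the quantities $g$ over disjoint time intervals, each assigned an anchor.

Only intervals with $Z\ge1$ matter. The variable $Z$ is binomial, with $b$ trials and success probability at most $\min\{b,3\ell\}/N$. Hence
$$
\langle e^{g/m};Z\ge1\rangle\le e^{-b/(2m)}\langle Ze^Z\rangle\le\frac{eb^2}{N}\,e^{-b/(4m)}.
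$$
The sum of this bound over $b$ and over the anchors is at most $C/N$. Disjoint intervals have independent noise and distinct starting times. Summing over all families of intervals therefore gives
$$\langle e^{\Gamma/m}\rangle\le(1+C/N)^{N^2}\le e^{CN}.$$
By Jensen's inequality, $\langle e^{\Gamma/(mN)}\rangle\le e^C$. The Cauchy–Schwarz inequality now proves (12).

The third step bounds $D$. Fix $K>1$ so large that $C_1e^{-c_1(K-1)}\le\frac12$. Let $W_1,W_2,\dots$ belong to successive stretches before time $0$, and put
$$Y_0=\sup_{k\ge1}\,[W_1+\dots+W_k-(K-1)(k-2)N].$$
The $W_k$ are independent, so (12) and a union bound give $\Pr(Y_0\ge BN)\le Ce^{-c_1B}$. Consider a backward path of $T$ steps that starts at a time in $[-N^2,0]$ and ends in stretch $k$. It has $T\ge(k-2)N^2$, so along it
$$\sum_t(X^\pm_{x_t}-K/N)\le Y_0-T/N.$$

Build $U$ from $n^+$ and $V$ from $n^-$, with $U_0=V_0=0$, $u_N\in\{0,\frac12\}$ and $v_N\in\{0,-\frac12\}$. The sequences $n_i^\pm$ differ from $\lfloor2\mu_i\rfloor$ at only $O(1)$ sites. Both barriers are therefore $\bar M+O(N)$.

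Start the pile at a time $-T_0\le-N^2$. Follow each path back to that time, or until it leaves the interval on which its $X^\pm$ is defined. If the upper path leaves, then $P=0$. If the lower path leaves, then $Q\ge-CN$, because $M\ge0$ and $i_0\le C$. Summing (11) yields
$$
\max_{-N^2\le t\le0}D^t\le Y+\big(D^{-T_0}-T_0/N\big)_+,\qquad \Pr(Y\ge BN)\le Ce^{-cB}, \tag{14}
$$
where $Y=Y_0+CN$ depends only on the noise.

Equation (14) shows that the distributions at successive times are tight. The state space is countable, so their time averages converge to a stationary distribution. In any steady state we may let $T_0\to\infty$, which gives
$$
\Pr\Big(\max_{-N^2\le t\le0}D^t> BN\Big)\le Ce^{-cB}. \tag{15}
$$

The fourth step passes from mass to height. An abnormal column launches two paths, and the abnormal mass between them grows backwards in time until it contradicts (15). Fix a site $i$ and an integer $B\ge1$, and let $T=\lceil12/p_0\rceil BN^2$. We prove that, for a large integer constant $A$ and any run begun by time $-T$,
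$$
\Pr\Big(|h_i^0-H_i|\ge2AB,\ \max_{-T\le t\le0}D^t\le BN\Big)\le Ce^{-cB}. \tag{16}
$$
Equation (4) then follows on applying (15) to each of the $O(B)$ stretches in $[-T,0]$.

Suppose the event in (16) occurs, and let $\epsilon$ be the sign of $h_i^0-H_i$. Take $n_l=\lfloor2\mu_l\rfloor$. The *window* $\{z\in[0,L]:|z-i|\le\ell\}$ contains at most one junction. By (9), we can choose barriers with $U_i=V_i=\bar M_i$ and
$$u_z=H_z+\epsilon AB+O(1),\qquad v_z=H_z+\epsilon AB+O(1),$$
such that $\Delta=V-U$ has increments $\pm\frac12$ in the window. If the window contains a junction, $\Delta$ is smallest there. Otherwise we take $\Delta$ increasing.

For $\epsilon=+1$ start the paths at $(x_0,y_0)=(i,i-1)$, and for $\epsilon=-1$ at $(i-1,i)$. Put $G_t=P_t-Q_t$. Then $G_0$ equals $h_i^0-v_i$ or $u_i-h_i^0$, respectively, so $G_0\ge B+m+2$ for large $A$.

If the paths are about to exchange places, hold the upper one still, so that they meet. Since $f\ge0$, this weakens (11) by at most $m+1$ on that step. Let $\tau$ be the first time at which the paths meet, or one of them is at distance $\ell$ from $i$, or $t=T$. Up to $\tau$ neither path reaches $N$, because the sign of the tilt keeps the right-hand path away from it.

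We first show that the paths stay inside the window. One of $P_0,Q_0$ equals $M_i^0-\bar M_i$, and $P_0>Q_0$. Hence $P_0\ge-BN$ and $Q_0\le BN$. Apply (12), with $K=0$, to the $O(B)$ stretches. Except with probability $e^{-B}$, we obtain $P_t\ge-CBN$ and $Q_t\le CBN$ for all $t\le\tau$, with $C$ independent of $A$. On the other hand, both $M_z-U_z$ and $M_z-V_z$ equal $-\epsilon AB(z-i)+O(BN)$. It follows that
$$
-CN/A\le\epsilon(y_t-i)\le\epsilon(x_t-i)\le CN/A .
$$
For large $A$, both paths stay within $\ell/2$ of $i$. Since the increments of $U-\bar M$ have sign $\epsilon$, we also have
$$
G_t\le2BN+\Delta_{y_t}<3BN\qquad(t\le\tau). \tag{17}
$$

Consider $\epsilon=+1$. Before $\tau$ we have $n_{x_t}\ge n_{y_t}$, with the convention $n_0=0$. By (11), each step raises $G$ by at least $\frac12$ minus the sand landing in $(y_t,x_t]$. For the number $Z$ of kicks in a fixed set of $b$ space-time points, the Chernoff bound gives
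$$
\Pr(mZ\ge y)\le e^{2b/N-y/m}. \tag{18}
$$

Suppose the paths meet at $z$, and put $q=\tau-|z-i|\ge0$. Then $G_\tau=\Delta_z\le|z-i|/2$, so at least $B+q/2$ grains have landed between the paths. Both paths have speed at most one. The interval $(y_t,x_t]$ therefore lies in $[i+t-q,\,i+t]$ if $z\ge i$, and in $[i-t,\,i-t+q]$ if $z<i$. Each of these diagonal strips has at most $2\ell(q+1)$ points within distance $\ell/2$ of $i$. By (18), a meeting has probability at most
$$
2\sum_{q\ge0}\exp\Big(\frac{q+1}{25m}-\frac{B+q/2}{m}\Big)\le Ce^{-B/m}.
$$
If there is no meeting, then $\tau=T$. By (18), fewer than $T/4$ grains land within $\ell/2$ of $i$ in this time, except with probability $e^{-cT}$. Then $G_T\ge T/4$, which contradicts (17).

Now consider $\epsilon=-1$, for which kicks between the paths increase $G$. Call step $t$ *slow* if $x_t=0$ or if $(x_t,y_t]$ contains a junction. By (11), a slow step raises $G$ by at least the sand landing in $(x_t,y_t]$. Every other step raises it by at least $\frac12$.

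Suppose the paths meet at $z$. Let $t_1<\tau$ be the last slow step, or $0$ if there is none. The interval $[x_{t_1},y_{t_1}]$ contains either $i$ or the minimum point of $\Delta$ in the window, so it contains a point where $\Delta\le0$. That point is within $\tau-t_1$ of $z$. Thus
$$
\frac{\tau-t_1}2\ \ge\ \Delta_z=G_\tau\ \ge\ G_0+\frac{\tau-t_1-1}{2}-(m+1),
$$
which is impossible. Hence $\tau=T$.

Let $w=1$ if the window contains $0$, in which case it contains no junction. Otherwise let $w$ be the junction in the window, or $i$ if there is none. At every slow step $w\in(x_t,y_t]$. So $G$ never decreases, and it gains at least $\frac12$ whenever a kick lands on $w$. The number of such kicks is binomial with mean $pT/N\ge12BN$. It exceeds $6BN$ except with probability $e^{-cB}$, which again contradicts (17). This proves (16). Equation (5) follows from (4) and $H_1=NS(j)+O(1)$, so the proof of (I) is complete.

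We can now read off the continuous transitions. The sequence $s_n$ is strictly increasing. Thus $S$ is continuous in $j$, and its derivative jumps by $2(s_n-s_{n-1})/n$ at each $j=n/2$. There are no other singularities in $j$. At each onset a new facet, of slope $s_n$, enters at the foot of the pile. Since $S$ does not involve $m$, the transition at $n/2$ occurs for every $m>n/2$. For the values $\sigma_c=10$ and $\alpha=0.1$ of Ref. [4],
$$
S(j)=\begin{cases}10,&0<j\le1/2,\\ 11-1/(2j),&1/2\le j\le1,\\ 14-7/(2j),&1\le j\le3/2,\\ 15-5/j,&3/2\le j\le2.\end{cases}
$$

For any regular rule, put $J=2j-1\in[0,1]$ and $\delta\sigma=\sigma_{\rm av}-s_0$. Equation (5) and the bound (7), proved below, give
$$
\delta\sigma=\frac{J}{1+J}+O(1/N),\qquad c\,(J+1/N)\le\delta\sigma\le C\,(J+1/N). \tag{19}
$$
In the scaling form $\delta\sigma\sim N^{-\beta/\nu}{\cal F}(J^\nu N)$ of Ref. [4], the exponents are therefore $\beta=\nu=1$.

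The first-order boundaries come from the jumps of the thresholds in Eq. (1). As $\alpha$ increases through $(2k-1)/(2b)$, for an integer $b>\sigma_c$, the threshold $a_k$ drops by one. This lowers $S$ by $\min\{1,(j-k+1)_+\}/j$. In the regular range, the first-order boundaries are thus exactly the half-lines
$$
\alpha=\frac{2k-1}{2b},\qquad j>k-1. \tag{20}
$$
On the lines $\alpha=1/(2b)$ every threshold drops, and the jump in $S$ is exactly one for every $j$. These lines therefore have no critical endpoints. What happens at $j=1$ is that new lines, those with $k=2$, begin.

We turn to the height correlations and prove (II). Put $e_i=h_i-s_0(N-i)$. If the $a_k$ are strictly increasing, then $f(\sigma_i)\le(e_i-e_{i+1})_+$. The updated value of $e_i$ is then at least $\min\{e_i,e_{i+1}\}$ plus the sand landing on $i$. Every site receives infinitely many kicks. Induction from $e_N=0$ shows that each $e_i$ eventually becomes and remains nonnegative. In a steady state, therefore,
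$$
h_i\ge s_0(N-i)\quad\text{for all }i. \tag{21}
$$

Let $\gamma=\frac12-j>0$, so that $H_i=s_0(N-i)$. Write $E_i=M_i-\bar M_i$. Since $f(\sigma_i)\le e_i$, we have $E_i^{t+1}\ge E_{i-1}^t+\xi_i^t$. Hence
$$
E_L^0\ge F\equiv\sum_{t=0}^{L-1}\xi_{L-t}^{-t-1},\qquad
{\rm Var}\,F=\sum_{i=1}^L\mu_i(m-\mu_i)=N\Big(\frac{mj}2-\frac{j^2}3\Big)+O(1).
$$

For the opposite bound, take $n_i=0$ and $U_i=\bar M_i+i/2$, and follow the upper path from $L$. It reaches $0$ almost surely, because $\sum_t(\xi_L-\frac12)\to-\infty$ while $D^{-t}$ has a fixed distribution. If it takes $L+y$ steps to do so, then $x_t\le L+y-t$. Equation (11) gives
$$
0\le E_L^0-F\le\sup_{y\ge0}\sum_{d=1}^y\big(\zeta_d-\tfrac12\big), \tag{22}
$$
where $\zeta_d$ is the sand landing on the $L$ space-time points $(x,-t-1)$ with $x+t=L+d$ and $1\le x\le L$.

The $\zeta_d$ are sums over disjoint sets of cells of independent multinomial trials, so they are negatively associated [12]. For such variables, Shao's theorem [13] states that the mean of a nondecreasing convex function of the largest partial sum is at most its value for independent variables with the same marginals. With $\theta=\gamma/m$,
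$$\langle e^{\theta(\zeta_d-1/2)}\rangle\le e^{\theta[j(1+\gamma)-1/2]}\le1.$$
In the independent case, the supermartingale maximal inequality then bounds the probability that the supremum exceeds $y$ by $e^{-\theta y}$. Applying Shao's theorem to the function $(x_+)^2$ gives $\langle(E_L^0-F)^2\rangle\le2m^2/\gamma^2$. This proves (6).

The upper bound in (7) follows from (15). For the lower bounds we use the fact that, over a time of order $N^2$, the noise can imitate a slightly larger current $j'=j+\kappa/N$. Primes denote quantities defined with $j'$, and we use the preceding estimates with $p_0/2$ in place of $p_0$. Fix a large integer $B$, independent of $\kappa$.

For $j\ge\frac12-\lambda/N$, the interval $[N/(2j'),N/(2j))$ contains at least $\kappa/(2m^2)-3\lambda-3$ sites of $[1,L]$. All of them are at least $N/(2m)$ from the origin. At these sites the slope of $H'$ exceeds that of $H$, and it is nowhere smaller. We can therefore choose $\kappa$, independent of $N$, such that
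$$
H_1'\ge H_1+2AB+1,\qquad \bar M_L'\ge\bar M_L+3BN .
$$
Also $\max_i|\bar M_i'-\bar M_i|\le C(\kappa+1)N$.

Start in a steady state for $j$ at time $-T_0$, where $T_0$ is a sufficiently large multiple of $N^2$, and drive the pile with current $j'$. Apply (15) to the initial state, (14) to each stretch in $[-T,0]$, and then (16). They show that the event
$$
{\cal E}=\{M_L^0\ge\bar M_L+2BN,\ h_1^0\ge H_1+1\}
$$
has probability at least $\frac12$. The likelihood ratio of this drive to the original one has second moment
$$\Big[1+\frac{(p'-p)^2}{p(1-p)}\Big]^{T_0}\le C_\lambda .$$
By the Cauchy–Schwarz inequality, $\Pr({\cal E})\ge1/(4C_\lambda)$ in the original steady state. In that state $M_L\le\bar M_L+BN$ with probability at least $\frac12$, which gives the variance bound. The bound on $\sigma_{\rm av}$ follows from (21) and $H_1\ge s_0L$. This proves (II).

The summed height correlation $N^{-1}\sum_{i,l}{\rm Cov}(h_i,h_l)$ thus tends to $mj/2-j^2/3$ for $j<1/2$. For every $j\ge1/2$ it is of order $N$. Individual variances are bounded by (4), so a positive fraction of all pairs of sites must then have covariance bounded away from zero. Correlations span the system throughout this region, including the currents between the onsets. The change occurs in a window of width $1/N$, since ${\rm Var}\,M_L=o(N^2)$ if and only if $N(\frac12-j)\to\infty$.

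For $3/(2\sigma_c+4)\le\alpha<1/2$ the DPR rule is not regular, but (I) still gives bounds. The thresholds
$$
a_k^-=\min_{l\ge k}[a_l-2(l-k)],\qquad a_k^+=\max_{l\le k}[a_l+2(k-l)]
$$
define regular rules, since $a_l\ge2l-1$. They satisfy $a_k^-\le a_k\le a_k^+$, with equality for large $k$.

For a regular rule, the right side of (8) is nondecreasing in every $M_l$, because $f(\sigma+2)\le f(\sigma)+1$. Run the three piles with the same noise and initial state. Induction on time shows that the cumulative mass of the DPR pile stays between those of the other two. Steady states therefore exist, and each satisfies
$$
S^-(j)-C/N\le\sigma_{\rm av}\le S^+(j)+C/N, \tag{23}
$$
where $S^\pm$ are computed from $a^\pm$. For $\sigma_c=10$, Eqs. (5), (21) and (23) give $\sigma_{\rm av}=\sigma_c+O(1/N)$ throughout $1/22\le\alpha<3/22$, $j\le1/2$. Equation (21) also excludes a sub-repose phase, $\sigma_{\rm av}<\sigma_c$, at any current when $\alpha<3/22$.

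We have shown that, under condition (2), the driven pile is a polygon with bounded height fluctuations, and that its transitions mark the appearance of a facet or a change in a facet's slope. When (2) fails we have only the bounds (23), and we have not established the sub-repose phase seen in Ref. [4]. The scaling function inside the critical window and the two-dimensional models also remain to be determined.

---

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] T. Hwa and M. Kardar, Phys. Rev. A **45**, 7002 (1992).

[3] J. M. Carlson, E. R. Grannan, and G. H. Swindle, Phys. Rev. E **47**, 93 (1993).

[4] S. K. Dhar, R. Pandit, and S. Ramaswamy, J. Phys. A **28**, L563 (1995). Numerical results are quoted from the preprint, arXiv:cond-mat/9411107.

[5] T. Becker, H. de Vries, and B. Eckhardt, *Dynamics of a stochastically driven running sandpile*, arXiv:adap-org/9407002.

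[6] L. Dall'Asta, Phys. Rev. Lett. **96**, 058003 (2006).

[7] J. Bitar and E. Goles, Theor. Comput. Sci. **92**, 291 (1992).

[8] D. Wang and N. Lannan, arXiv:2608.04153.

[9] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[10] J. Krug and H. Spohn, Phys. Rev. A **38**, 4271 (1988).

[11] P. Massart, Ann. Probab. **18**, 1269 (1990).

[12] K. Joag-Dev and F. Proschan, Ann. Statist. **11**, 286 (1983).

[13] Q.-M. Shao, J. Theor. Probab. **13**, 343 (2000).
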